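# Guaranteed Multi-τ Signatures of Gauge Mediated Supersymmetry Breaking Models at Hadron Colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider gauge mediated (GMSB) models in which the lighter stau is the next to lightest supersymmetric particle (NLSP) and decays promptly. We prove a lower bound on the joint acceptance of transverse momentum, pseudorapidity and missing energy cuts for two τ-jets, and extend it to three. The bound holds for every production process, mass hierarchy and cascade, with any amount of additional missing momentum. It depends only on the stau mass, the τ decay spectrum and, when pseudorapidity cuts are made, the stau rapidities. For a right-handed stau of at least 480 GeV decaying to the π, ρ and $a_1$ modes, at least 55% of the τ-jet pairs pass $p_T>40$ GeV and $E_T^{\rm miss}>100$ GeV. For the pion mode we find the exact worst case of every convex, rotation and reflection invariant selection.

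## 1 Introduction

When the lighter stau $\tilde\tau_1$ is the NLSP, supersymmetric cascades end in $\tilde\tau_1\to\tau\tilde G$. The signal is two or more hard τ leptons with missing energy. Dutta [1], and Dutta, Muller and Nandi [2], showed that $\chi_1^+\chi_1^-$ and $\chi_1^\pm\chi_2^0$ production could make it observable at the Tevatron. They computed the rate after cuts at a few parameter points, which covered two of the four mass hierarchies they listed.

The LHC searches reach much higher masses, but they also obtain the acceptance by simulating chosen spectra. ATLAS has interpreted τ final states in a slice of the minimal model [3]. In simplified models it excludes right-handed staus up to 350 GeV and winos up to 1160 GeV [4]. Such results do not say whether another cascade could hide the signal, for example by making the τ's soft or by cancelling the gravitino momenta against neutrinos.

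Some properties of isotropic decays are known to be independent of the production. These include the position of the energy peak [5] and certain weighted energy integrals [6], which determine masses and not acceptances. Salam and Slade [7] studied how the acceptance of a scalar decay varies with its transverse momentum. Ref. [8] observed efficiency bounds for mixed decay chains in particular search regions. We know of no earlier bound on the multi-τ acceptance that is valid for all cascades.

We prove such a bound here. The key fact is that, at a fixed value of a suitable rapidity variable, a transverse boost of the stau can only dilute the transverse momentum distribution of its τ-jet. Classical rearrangement inequalities then reduce every cascade to a pair of staus at rest.

## 2 Parameter space

The minimal model has the parameters $M,\Lambda,n,\tan\beta$ and ${\rm sign}\,\mu$. We do not restrict them, and we do not require the messenger sector to be minimal. We assume only that the event contains two staus of mass $m$ which decay promptly to $\tau\tilde G$. This covers all four hierarchies of Ref. [1], provided that the three-body decays of $\tilde e_1$ and $\tilde\mu_1$ [9] dominate when these are lighter than $\chi^0_1$.

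We use the narrow width and collinear approximations, neglect radiation in the stau decay, and work at particle level. Since the stau is a scalar, its decay is isotropic and independent of the rest of the event. In its rest frame the τ has energy $R_0=m/2$. The τ-jet is massless and carries a fraction $z$ of the τ momentum. We write $g(u)$ for the probability density of $u=z^2$ in the accepted τ decay modes. All acceptances below are relative to those modes.

For a hadron of squared mass $r\,m_\tau^2$ and τ polarization $P$, one has [10]

$$z=r+(1-r)v,\qquad \frac{d{\rm Prob}}{dv}=1+\alpha P(2v-1),\qquad 0\le v\le1 .\tag{1}$$

Here $\alpha=1$ for spin 0 and $\alpha=(1-2r)/(1+2r)$ for spin 1. For the pion we set $r=0$. Then $g=P+(1-P)/(2\sqrt u)$, which is nonincreasing for every $P$.

The stau mass and $g$ enter our bounds through an **effective radius** $R$. It may be chosen in either of two ways.

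**(a)** For any $g$, attach to the decay a label $t$ drawn uniformly from $(0,g(u))$. Let $\lambda(t)$ be the length of the set $\{u:g(u)>t\}$. Then $t$ has density $\lambda(t)$, and at fixed $t$ the variable $u$ is uniform on that set. Put $R=R_0\sqrt{\lambda(t)}$.

**(b)** If $g\le\gamma$, use no label and put $R=R_0/\sqrt\gamma$, a constant.

In both cases the density of $u$ at fixed label is at most $R_0^2/R^2$.

In minimal GMSB the lighter stau is mostly right-handed. For $P=1$ the pion mode has $g=1$, so $R=m/2$. A spin 1 mode has

$$g(z^2)=\frac{r/z+1-2r}{(1+2r)(1-r)^2},\qquad r\le z\le 1 .$$

Take the π, ρ and $a_1$ as narrow states with $r=0,\ 0.19,\ 0.48$ and relative weights $0.20,\ 0.47,\ 0.33$. Their total branching ratio is about 0.55. Each term of $g$ is nonincreasing above its threshold, so the maximum lies at a threshold. It is below 1.4 and occurs at $z=0.48$. For these three modes together we may therefore use

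$$R=0.42\,m. \tag{2}$$

A mixed stau is covered by choice (a). More simply, if a fraction $w$ of its τ's is right-handed, the right-handed bounds for a pair hold after multiplication by $w^2$.

## 3 Productions and signatures

Fix everything in the event except the two stau decays. Let $Y_i$ be the stau rapidities, and let $\mathbf k_i$ and $\eta_i$ be the transverse momenta and pseudorapidities of their τ-jets. The missing transverse momentum is

$$\mathbf q=\mathbf K-\mathbf k_1-\mathbf k_2 ,$$

where $\mathbf K$ is the total transverse momentum of the two staus and of all other invisible particles. Our bounds hold for every $\mathbf K$ and all stau transverse momenta. They therefore survive averaging over any production process and cascade.

### A single decay

**Lemma 1.** *For a stau of arbitrary momentum there is a variable $y$, independent of the label $t$, such that:*

1. *$y$ has density $\frac12\,{\rm sech}^2y$;*
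2. *$\eta-Y$ lies between $0$ and $y$;*
3. *at fixed $y$ and $t$, the density of $\mathbf k$ is at most $1/(\pi R^2\,{\rm sech}^2y)$.*

*Suppose that the stau has no transverse momentum, $g$ is nonincreasing and $R$ is chosen by (a). Then $y=\eta-Y$, and at fixed $y$ and $t$ the vector $\mathbf k$ is uniform on the centred disc of radius $R\,{\rm sech}\,y$.*

*Proof.* Let the stau have transverse momentum $ms$ along the $x$ axis, and put $c=\sqrt{1+s^2}$. In its rest frame the jet momentum $\ell$ has the distribution $g(z^2)\,d^3\ell/(2\pi R_0^2|\ell|)$. The measure $d^3\ell/|\ell|=d^2k\,d\eta$ is Lorentz invariant, so in the laboratory

$$d{\rm Prob}=\frac{g(z^2)}{2\pi R_0^2}\,d^2k\,d\eta,\qquad zR_0=c\,|\mathbf k|\cosh(\eta-Y)-s\,k_x .\tag{3}$$

Define $y$ by

$$\sinh y=c\,\sinh(\eta-Y).$$

Since $c\ge1$, statement 2 follows. We also have

$$c^2\cosh^2(\eta-Y)-s^2=\cosh^2y,\qquad \kappa\equiv\frac{dy}{d\eta}=\frac{c\cosh(\eta-Y)}{\cosh y}\ge1 .$$

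At fixed $y$, the region $z^2\le u$ of the $\mathbf k$ plane is an ellipse with a focus at the origin. Its semi-latus rectum is $L=\sqrt u\,R_0/[c\cosh(\eta-Y)]$ and its eccentricity is $e=s/[c\cosh(\eta-Y)]$. Its area is

$$\frac{\pi L^2}{(1-e^2)^{3/2}}=u\,\kappa\,\pi R_0^2\,{\rm sech}^2y .$$

Now write (3) as

$$d{\rm Prob}=\tfrac12\,{\rm sech}^2y\;dy\;\times\;\frac{g(u)\,d^2k}{\kappa\,\pi R_0^2\,{\rm sech}^2y}.$$

By the area formula, the second factor gives $u$ the density $g(u)$ for every $y$. This proves statement 1 and the independence of $y$ from $(u,t)$.

Fixing the label replaces $g$ by a density no larger than $R_0^2/R^2$. Since $\kappa\ge1$, statement 3 follows.

Finally, for $s=0$ we have $\kappa=1$ and the ellipses are centred discs. If $g$ is nonincreasing, $\{g>t\}$ is an interval starting at $u=0$. This gives the last claim. ∎

### Convex selections

Call a real function $\Phi(\mathbf k_1,\mathbf k_2,\mathbf q)$ *admissible* if it is convex and unchanged when all three vectors are rotated or reflected together. Examples are $|\mathbf k_1|$, $E_T^{\rm miss}=|\mathbf q|$ and the effective mass $|\mathbf k_1|+|\mathbf k_2|+|\mathbf q|$. Another is $\max(|\mathbf k_1|/a,\,|\mathbf k_2|/a,\,|\mathbf q|/E)$, which describes the logical OR of a τ trigger and a missing energy trigger.

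We need two known results on independent planar random vectors with bounded, compactly supported densities. Section 3 of Ref. [14] reviews both, together with their combined use.

**(R)** *Rogers, Brascamp, Lieb and Luttinger [11], in the form due to Christ [12].* Let $C\subset(\mathbb R^2)^N$ be convex and invariant under simultaneous reflection in any line through the origin. The probability of $C$ does not decrease when each density is replaced by its symmetric decreasing rearrangement.

**(K)** *Kanter [13], with the bathtub principle.* Let all the densities be symmetric decreasing, and let $C=-C$ be convex. The probability of $C$ does not decrease when a density bounded by $1/(\pi\sigma^2)$ is replaced by the uniform density on the centred disc of radius $\sigma$.

From now on $\mathbf v_1,\mathbf v_2$ are independent and uniform on the unit disc.

**Lemma 2.** *Let $\mathbf k_1,\mathbf k_2$ be independent and bounded, with densities at most $1/(\pi\sigma_i^2)$. For every $\mathbf K$, every admissible $\Phi$ and every $x$,*

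$${\rm Prob}\big[\Phi(\mathbf k_1,\mathbf k_2,\mathbf K-\mathbf k_1-\mathbf k_2)>x\big]\ \ge\ {\rm Prob}\big[\Phi(\sigma_1\mathbf v_1,\sigma_2\mathbf v_2,-\sigma_1\mathbf v_1-\sigma_2\mathbf v_2)>x\big].$$

*Proof.* Take $x'>x$, and let $C$ be the set of $(\mathbf k_1,\mathbf k_2,\mathbf K)$ on which $\Phi<x'$. It is open and convex, and it is invariant under simultaneous rotations and reflections.

Smear $\mathbf K$ uniformly over a disc of radius $\epsilon$. Result (R) moves this disc to the origin and rearranges the two densities, which preserves their upper bounds. Result (K) then replaces them by uniform discs. Neither step lowers the probability of $C$.

Let $\epsilon\to0$. By Fatou's lemma and the continuity of $\Phi$, the original probability of $\Phi<x'$ is at most the probability of $\Phi\le x'$ for the two discs with $\mathbf K=0$. Now let $x'\downarrow x$ and take complements. ∎

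For a cut $|\eta_i|\le\eta_0$, assume $|Y_i|\le\eta_0$ and put $W_i=[-\eta_0-Y_i,\ \eta_0-Y_i]$. Without such a cut, put $W_i=\mathbb R$. Define the reference momenta

$$\mathbf k_i^\circ=R_i\,{\rm sech}\,y_i\;\mathbf v_i ,$$

where the $y_i$ have density $\frac12{\rm sech}^2y$, and all the $R_i,y_i,\mathbf v_i$ are independent.

**Theorem 1.** *For any production process and cascade, and any admissible $\Phi$,*

$${\rm Prob}\big[\,|\eta_{1,2}|\le\eta_0,\ \Phi(\mathbf k_1,\mathbf k_2,\mathbf q)>x\big]\ \ge\ {\rm Prob}\big[\,y_i\in W_i,\ \Phi(\mathbf k^\circ_1,\mathbf k^\circ_2,-\mathbf k^\circ_1-\mathbf k^\circ_2)>x\big].$$

*If $g$ is nonincreasing and $R$ is chosen by (a), equality holds for staus without transverse momentum and with $\mathbf K=0$. In particular, the bound is the best possible for the pion mode at every polarization.*

*Proof.* Each $W_i$ is an interval containing 0. By Lemma 1, $y_i\in W_i$ therefore implies $|\eta_i|\le\eta_0$. Fix the $y_i$ and the labels, apply Lemma 2 with $\sigma_i=R_i\,{\rm sech}\,y_i$, and average. The equality case is the last claim of Lemma 1. ∎

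### Two τ-jets with missing energy

The selection of Refs. [1,2] requires both τ-jets and the missing energy to be large *simultaneously*. The rejected region is then not convex, so Theorem 1 does not apply. Let

$$A_2={\rm Prob}\big[\,|\eta_{1,2}|\le\eta_0,\ |\mathbf k_1|>a_1,\ |\mathbf k_2|>a_2,\ E_T^{\rm miss}>E\,\big].$$

Define

$$T(x;W)=\tfrac12\int_W({\rm sech}^2y-x^2)_+\,dy,$$

$$H(E;S_1,S_2)={\rm Prob}\big[\,|S_1\,{\rm sech}\,y_1\,\mathbf v_1+S_2\,{\rm sech}\,y_2\,\mathbf v_2|>E\,\big].$$

**Theorem 2.** *For any production process and cascade,*

$$A_2\ \ge\ \Big\langle\,T\Big(\frac{a_1}{R_1};W_1\Big)\;T\Big(\frac{a_2}{R_2};W_2\Big)\;H\Big(E;\sqrt{R_1^2-a_1^2},\sqrt{R_2^2-a_2^2}\Big)\Big\rangle .\tag{4}$$

*The average is over the $R_i$ and is absent for choice (b). Terms with $R_i\le a_i$ count as zero.*

*Proof.* Fix the labels, and put $x_i=a_i/R_i$ and $S_i=\sqrt{R_i^2-a_i^2}$. Keep only values $y_i\in W_i$ for which $\rho_i\equiv R_i\,{\rm sech}\,y_i>a_i$.

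At fixed $y_i$, Lemma 1 shows that $|\mathbf k_i|>a_i$ has probability at least $1-a_i^2/\rho_i^2$. Given that this cut is passed, the density of $\mathbf k_i$ is therefore at most

$$\frac{1}{\pi\rho_i^2\,(1-a_i^2/\rho_i^2)}=\frac1{\pi\sigma_i^2},\qquad \sigma_i^2=\rho_i^2-a_i^2 .$$

The two jets remain independent under this conditioning. By Lemma 2, the missing energy cut is then passed with probability at least

$$Q(\sigma_1,\sigma_2)={\rm Prob}\big[\,|\sigma_1\mathbf v_1+\sigma_2\mathbf v_2|>E\,\big].$$

Lemma 2 also shows that $Q$ is nondecreasing in each argument. At fixed labels we obtain

$$A_2\ge\int_{W_1}\!\int_{W_2}Q(\sigma_1,\sigma_2)\prod_{i=1}^2\tfrac12({\rm sech}^2y_i-x_i^2)_+\,dy_i .$$

Change variables to $h_i=|\tanh y_i|/\sqrt{1-x_i^2}\in[0,1]$. Then $\sigma_i=S_i\sqrt{1-h_i^2}$, so $Q$ is nonincreasing in each $h_i$. The weight of $h_i$ is

$$\tfrac12\,n_i(h_i)\,(1-x_i^2)^{3/2}\,\frac{1-h_i^2}{1-(1-x_i^2)h_i^2}\,dh_i ,$$

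where $n_i\in\{0,1,2\}$ counts the signs of $y_i$ that lie in $W_i$. The function $n_i$ is nonincreasing because $W_i$ is an interval containing 0. The fraction is also nonincreasing. The weight integrates to $T(x_i;W_i)$.

For two nonincreasing functions on $[0,1]$, Chebyshev's integral inequality says that the integral of the product is at least the product of the integrals. Applying it to $h_1$ and then to $h_2$ gives

$$A_2\ge T(x_1;W_1)\,T(x_2;W_2)\int_0^1\!\!\int_0^1Q\Big(S_1\sqrt{1-h_1^2},\,S_2\sqrt{1-h_2^2}\Big)\,dh_1\,dh_2 .$$

The double integral equals $H$, because $|\tanh y|$ is uniform when $y$ has density $\frac12{\rm sech}^2y$. Averaging over the labels completes the proof. ∎

In the equality configuration of Theorem 1, the bound (4) is exact if $E=0$. It is also exact if $a_1=a_2=0$ and there is no pseudorapidity cut.

**Closed forms.** For $W=[-\Delta_1,\Delta_2]$ and $x<1$,

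$$T(x;W)=\tfrac12\sum_{j=1}^2\big(\tanh d_j-x^2d_j\big),\qquad d_j=\min\big(\Delta_j,\ {\rm arccosh}(1/x)\big).$$

Without a pseudorapidity cut this becomes

$$T(x)=\sqrt{1-x^2}-x^2\,{\rm arccosh}(1/x).$$

The function $H$ is nondecreasing in $S_1$ and $S_2$, so we may use $S=\min(S_1,S_2)$ for both. By Lemma 1 with $g=1$, the vector $S\,{\rm sech}\,y\,\mathbf v$ is the transverse part of an isotropic three-vector whose squared length is uniform on $[0,S^2]$. Such a three-vector is distributed as the sum of two independent isotropic steps of length $S/2$. Thus $H$ describes a Rayleigh random flight [15] of four steps.

In units of $S$, each Cartesian component of the flight is a sum of four variables uniform on $[-\frac12,\frac12]$. Its density at $\xi\ge0$ is $b(\xi)=\frac16[(2-\xi)_+^3-4(1-\xi)_+^3]$. The length of the flight has density $-2\xi\,b'(\xi)$. At length $\xi>x$, the transverse part exceeds $x$ with probability $\sqrt{1-x^2/\xi^2}$. Hence

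$$H(E;S,S)=\mathcal H(E/S),\qquad \mathcal H(x)=16\,J(x/2)-4\,J(x),$$

where $J(x)=0$ for $x\ge1$, and otherwise

$$J(x)=\int_x^1(1-\xi)^2\sqrt{\xi^2-x^2}\,d\xi=\frac{2+13x^2}{24}\sqrt{1-x^2}-\frac{x^2(4+x^2)}{8}\,{\rm arccosh}\frac1x .$$

For equal thresholds, constant $R$ and no pseudorapidity cut, Theorem 2 reads

$$\boxed{\,A_2\ \ge\ T(a/R)^2\;\mathcal H\!\left(\frac{E}{\sqrt{R^2-a^2}}\right).}\tag{5}$$

**How close this is to the worst case.** Take $g=1$, staus at rest and $\mathbf K=0$. The missing energy cut fails with probability $1-\mathcal H(E/R)$. At fixed $\mathbf k_1$, failure requires $\mathbf k_2$ to lie in a disc of radius $E$, which by Lemma 1 has probability at most $1-T(E/R)$. So the missing energy cut and a given $p_T$ cut both fail with probability at most $[1-T(a/R)][1-T(E/R)]$. The infimum of $A_2$ over all stau momenta and $\mathbf K$ is therefore at most

$$T(a/R)^2-\big[1-\mathcal H(E/R)\big]+2\big[1-T(a/R)\big]\big[1-T(E/R)\big].\tag{6}$$

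**Examples.** The table evaluates these formulas for right-handed staus with $a=40$ GeV and $E=100$ GeV. The last column is (4) with $\eta_0=2.5$ and $|Y_i|\le1.5$, for which the worst window is $[-1,4]$.

| $R$ (GeV) | $m$ (GeV), π mode | $m$ (GeV), π, ρ, $a_1$ | Lower bound (5) | Upper bound (6), π mode | Lower bound with η cuts |
|---|---|---|---|---|---|
| 125 | 250 | 300 | 0.210 | 0.387 | 0.18 |
| 200 | 400 | 480 | 0.551 | 0.602 | 0.45 |
| 400 | 800 | 960 | 0.854 | 0.861 | 0.67 |

The lower bounds remain valid for heavier staus. For the pion mode at 800 GeV, the worst case is determined to within 0.007.

Now include the τ branching ratios. For $m\ge480$ GeV, at least 13% of all events with two right-handed staus at $|Y|\le1.5$ contain two τ-jets and pass all the cuts, whatever produced the staus.

### Three τ-jets with missing energy

Suppose that one chain contains $\chi^0\to\tau\tilde\tau_1$, where $\chi^0$ is any neutralino and has mass $M_\chi$. This is the origin of the three-τ signal in $\chi_1^\pm\chi_2^0$ production. Let $A_3$ be the acceptance when the jet from this τ must also have $p_T>a_3$.

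**Corollary.** *Without pseudorapidity cuts, $A_3$ is at least $U(x)$ times the right side of (4), where*

$$U(x)=\sqrt{1-x^2}-2x\arccos x+x^2\,{\rm arccosh}\frac1x,\qquad x=\frac{2M_\chi a_3}{M_\chi^2-m^2}<1 .$$

*This holds for every polarization of the neutralino and of the third τ.*

*Proof.* At tree level, the decays of a Majorana fermion to $\tau^-\tilde\tau^+$ with τ helicity $h$ and to $\tau^+\tilde\tau^-$ with helicity $-h$ have equal rates and opposite angular asymmetries (see Ref. [16]). They also give the same distribution of $z$. Their sum is therefore an isotropic decay with $R_0=(M_\chi^2-m^2)/2M_\chi$, and Lemma 1 applies to it.

By (1), $z$ is stochastically at least as large as a variable with density $2(1-z)$. Replacing $z$ by that variable can only lower the probability of passing a $p_T$ cut. The new $g=u^{-1/2}-1$ is nonincreasing, so by Lemma 1 this probability is smallest for a neutralino at rest. There it equals

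$$\int_x^12(1-z)\sqrt{1-x^2/z^2}\,dz=U(x).$$

Once the neutralino and the third τ have decayed, they affect the remaining cuts only through the stau momentum and $\mathbf K$. Theorem 2 holds for all values of these, so the two bounds multiply. ∎

For $m=480$ GeV, $M_\chi=960$ GeV and $a_3=40$ GeV we find $U=0.705$. With the cuts used in the table, $A_3\ge0.38$.

### Further cuts

Two cuts commonly made against $Z$ and $W$ backgrounds also have bounded losses, which may be subtracted from (4).

*Visible mass.* Let $p_i$ be the τ momenta, $P_i$ the stau momenta and $\zeta$ the relative rapidity of the staus. At fixed $p_2$, isotropy makes $p_1\cdot p_2$ uniform on $[0,P_1\cdot p_2]$. In turn $P_1\cdot p_2=\frac12m^2D$, with $D$ uniform on $[e^{-\zeta},e^{\zeta}]$. Since $m_{\rm vis}^2=2z_1z_2\,p_1\cdot p_2$ and $\langle1/D\rangle=\zeta/\sinh\zeta\le1$,

$${\rm Prob}[m_{\rm vis}\le M_0]\le\big\langle\min\big(1,\ M_0^2/(z_1z_2m^2)\big)\big\rangle .$$

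Equality holds when the staus have equal velocities.

*Transverse mass.* Fix $\mathbf k_2$, and let $k_\perp$ be the component of $\mathbf k_1$ perpendicular to $\mathbf K'=\mathbf K-\mathbf k_2$. The triangle inequality gives

$$m_T^2(\mathbf k_1,\mathbf q)=(|\mathbf k_1|+|\mathbf q|)^2-|\mathbf K'|^2\ge4k_\perp^2 .$$

At fixed $z$, $k_\perp$ is uniform on an interval of length at least $zm$. This is because a unit spacelike vector has a spatial part of length at least 1 in the stau rest frame. Hence

$${\rm Prob}[m_T\le M_0]\le\big\langle\min\big(1,\ M_0/(zm)\big)\big\rangle .$$

*Stransverse mass.* No positive guarantee exists for a cut on $m_{T2}$, which is part of the direct stau selection in Ref. [4]. Give the staus transverse momenta $p\,\mathbf e_1$ and $p\,\mathbf e_2$ in orthogonal directions, with no other invisible particles, and let $p\to\infty$. Then $\mathbf k_i/p\to\omega_i\mathbf e_i$ with $0<\omega_i<1$ almost surely, and $\mathbf q/p\to\sum_i(1-\omega_i)\mathbf e_i$. With probability tending to one, $\mathbf q$ is a positive combination of $\mathbf k_1$ and $\mathbf k_2$. For such events the massless $m_{T2}$ vanishes [17].

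## 4 Conclusion

We have shown that the multi-τ signal of a promptly decaying stau NLSP survives transverse momentum and missing energy cuts in every cascade, as long as the cuts are small enough compared with the stau mass. Equation (4) replaces the point by point acceptances of Refs. [1,2] with a single lower bound. It covers all four of their hierarchies, strong production and non-minimal models. For convex selections in the pion mode, staus at rest are exactly the worst case.

The joint bound is close to the optimum for heavy staus, but we have not shown it to be attained when all cuts act together. It is weak when the cuts approach $m/2$, as they did for the lightest staus considered at the Tevatron. It does not include τ identification, isolation, charge requirements or vetoes on additional objects, and we do not claim a new mass limit. An inclusive fiducial limit on τ-jets with missing energy, divided by (4) and the τ branching ratios, would bound the total cross section for events with two central staus without any assumption about the heavier superpartners.

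## References

1. B. Dutta, "Signatures of Gauge Mediated Supersymmetry Breaking Models at the Tevatron," OITS-355 (1998).
2. B. Dutta, D. J. Muller and S. Nandi, hep-ph/9807390.
3. ATLAS Collaboration, arXiv:1808.06358.
4. ATLAS Collaboration, JHEP 05 (2024) 150, arXiv:2402.00603.
5. F. W. Stecker, *Cosmic Gamma Rays*, NASA SP-249 (1971); K. Agashe, R. Franceschini and D. Kim, arXiv:1209.0772.
6. S. Kawabata, Y. Shimizu, Y. Sumino and H. Yokoya, arXiv:1107.4460 and arXiv:1305.6150.
7. G. P. Salam and E. Slade, arXiv:2106.08329.
8. D. S. M. Alves, E. Izaguirre and J. G. Wacker, arXiv:1102.5338.
9. S. Ambrosanio, G. D. Kribs and S. P. Martin, Nucl. Phys. B 516 (1998) 55.
10. B. K. Bullock, K. Hagiwara and A. D. Martin, Nucl. Phys. B 395 (1993) 499.
11. C. A. Rogers, J. London Math. Soc. 32 (1957) 102; H. J. Brascamp, E. H. Lieb and J. M. Luttinger, J. Funct. Anal. 17 (1974) 227.
12. M. Christ, Indiana Univ. Math. J. 33 (1984) 891.
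13. M. Kanter, Trans. Amer. Math. Soc. 229 (1977) 65.
14. G. Paouris and P. Pivovarov, "Randomized isoperimetric inequalities," arXiv:1607.00519.
15. Lord Rayleigh, Phil. Mag. 37 (1919) 321.
16. A. B. Balantekin, A. de Gouvêa and B. Kayser, Phys. Lett. B 789 (2019) 488.
17. C. G. Lester, arXiv:1103.5682.
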